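\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

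\title{Basic Kirwan injectivity beyond Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D20; 57R30; 57R91}
\keywords{transversely symplectic foliations, equivariant basic cohomology, Kirwan injectivity, hard Lefschetz property.}

\begin{abstract}
We prove Kirwan injectivity and equivariant formality for Hamiltonian actions on transversely symplectic foliations that need be neither Riemannian nor hard Lefschetz. In place of a transverse metric, we only ask that the metric dual of one generic generator of the action be an invariant basic form. On a closed manifold where this condition holds near the fixed leaves, it holds globally if and only if Kirwan injectivity does. For clean torus actions with isolated fixed leaves and no opposite weights, injectivity forces the foliation to be Riemannian. We also construct a clean Hamiltonian circle action on a hard Lefschetz foliation of a closed ten-dimensional manifold for which injectivity fails.
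\end{abstract}

\maketitle

\section{Introduction}

Kirwan \cite{Ki84} proved that the equivariant cohomology of a compact Hamiltonian torus manifold injects into that of its fixed point set. For a foliation, the corresponding statement concerns the \emph{equivariant basic cohomology} of Goertsches--T\"oben \cite{GT10} and the set of fixed leaves. Casselmann \cite{Ca16} treated the Reeb foliations of $K$-contact manifolds. Lin--Yang \cite[Theorem 3.5]{LY19} proved injectivity for Hamiltonian torus actions on a transversely symplectic foliation of a closed manifold under two hypotheses: the foliation is Riemannian, and it has the transverse hard Lefschetz property. They combined their formality theorem \cite{LY16} with the localization theorem of Lin--Sjamaar \cite{LS18}.

The strongest result known to us is due to Lin--Wang \cite{LW24}, who removed the Lefschetz hypothesis. They allow isometric transverse actions of abelian Lie algebras on Riemannian foliations, provided a generic component of the moment map is proper and bounded below. All of these results rest on a transverse metric. By contrast, neither the convexity theorem for clean actions \cite{LS19} nor the formality theorem of \cite{LY16} needs one. This raises the question of how much of the Riemannian hypothesis Kirwan injectivity really requires.

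A metric $g$ on the normal bundle of a foliation $\F$ is transverse if $\cL(Y)g=0$ for all vector fields $Y$ tangent to the leaves. In this paper we keep a single row of this equation. Given a generator $\bar\xi$ of the action, we say that $\F$ is \emph{Riemannian along $\xi$} if for some $g$ the one-form $g(\bar\xi,\cdot)$ is basic and invariant. Our main result (Theorem \ref{main}) is that this condition, for one generic $\xi$, implies Kirwan injectivity, equivariant formality, and a formula for the basic cohomology in terms of the fixed leaves. We assume neither the Lefschetz property nor cleanness, and the foliation of the fixed-leaf set may be any transversely symplectic foliation. The injectivity theorems of Lin--Yang and Lin--Wang are special cases.

The theorem has a converse. If the manifold is closed and our condition holds near the fixed leaves, then Kirwan injectivity is \emph{equivalent} to its global validity, and also to the existence of a basic connection form away from the fixed leaves (Theorem \ref{converse}). For clean torus actions with isolated fixed leaves and no opposite weights, no local hypothesis is needed: injectivity holds if and only if the foliation is Riemannian (Theorem \ref{isolated}). We do not claim a converse outside these two situations.

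One would like to delete the Riemannian hypothesis from the theorem of Lin--Yang altogether. We show that this is impossible. Theorem \ref{counter} gives a clean Hamiltonian circle action on a hard Lefschetz foliation of a closed manifold whose total basic Betti number is $13$, while that of the fixed-leaf set is $12$.

The final step in the proof of Theorem \ref{main} is the Euler class induction of Atiyah--Bott \cite{AB83} and Kirwan, which Lin--Wang also use. The difficulty is to reach that step with no Killing equation, transverse exponential map or Molino theory at hand. We first show that the fixed-leaf set is a nondegenerate critical submanifold, by a monotonicity formula modelled on the one for stationary varifolds \cite{Al72,AS97}. We then use the one-form $g(\bar\xi,\cdot)$ to build a transverse Euler-like vector field in the sense of Bursztyn--Lima--Meinrenken \cite{BLM19,Me20}, which linearizes the foliation. The same form yields a basic connection, so that the Thom isomorphism of Lin--Sjamaar \cite{LS20} applies.

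Here is the plan of the paper. Section \ref{sec2} fixes the definitions. Section \ref{sec3} gives a normal form near the fixed leaves. Section \ref{sec4} proves the injectivity theorem, and Section \ref{sec5} its converses. Section \ref{sec6} contains the counterexample. The monotonicity argument is in Appendix \ref{app}.

\section{Transverse actions and metrics on foliations}\label{sec2}

Let $\omega$ be a closed two-form of constant rank $2n$ on a manifold $M$. Let $\F$ be the foliation with $T\F=\ker\omega$, and put $Q=TM/T\F$. A tensor on $Q$ over an open set, saturated or not, is \emph{basic} if it is locally pulled back from the leaf spaces of foliation charts. The basic sections of $Q$ are the \emph{transverse vector fields}. The flow of any lift of such a section to $TM$ is \emph{foliate}, that is, it sends leaves to leaves. The basic forms make up a complex $\Omega(M,\F)$, with cohomology $H(M,\F)$. The \emph{transverse hard Lefschetz property} \cite[Definition 3.9]{Lin16} says that
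\[
[\omega]^k:H^{n-k}(M,\F)\longrightarrow H^{n+k}(M,\F)
\]
is an isomorphism for $0\le k\le n$.

Throughout, $\g$ is a finite-dimensional abelian Lie algebra with a \emph{Hamiltonian transverse action}. This is a linear map $\eta\mapsto\bar\eta$ from $\g$ to commuting transverse vector fields, together with an invariant map $\Phi:M\to\g^*$ such that $\iota(\bar\eta)\omega=d\Phi^\eta$. The word \emph{invariant} means annihilated by every $\cL(\bar\eta)$. A Hamiltonian torus action on $M$ induces such an action of its Lie algebra. The \emph{fixed-leaf set} is
\[
X=\{x\in M\mid \bar\eta(x)=0\text{ for all }\eta\in\g\},
\]
and $i:X\to M$ is the inclusion. We call $\xi\in\g$ \emph{generic} if the zero set of $\bar\xi$ is $X$.

The equivariant basic cohomology $H_\g(M,\F)$ is the cohomology of
\[
\Omega_\g(M,\F)=S\g^*\otimes\Omega(M,\F)^\g,\qquad (d_\g\alpha)(\eta)=d\alpha(\eta)-\iota(\bar\eta)\alpha(\eta).
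\]
We often omit $\F$ from this notation. Relative groups are defined by mapping cones.

\begin{lem}\label{standard}
\textup{(i)} The members of a smooth one-parameter family of equivariant foliate maps induce the same map on $H_\g$.

\textup{(ii)} Let $U_k=\{\psi_k>0\}$, $k=1,2$, for invariant basic functions $\psi_k$. Then restriction is an isomorphism $H_\g(U_1\cup U_2,U_1)\cong H_\g(U_2,U_1\cap U_2)$.
\end{lem}

\begin{proof}
The de Rham homotopy operator preserves invariant basic forms and anticommutes with each $\iota(\bar\eta)$, which gives (i). For (ii), pull back by $(\psi_1,\psi_2)$ a partition of unity on the union of two open half-planes. It is invariant and basic, so the Mayer--Vietoris sequence of complexes is exact.
\end{proof}

\begin{defn}\label{along}
Let $\xi\in\g$. We say that $\F$ is \emph{Riemannian along $\xi$} on an open set $U$ if $Q|_U$ has a Euclidean metric $g$ such that the one-form $\beta=g(\bar\xi,\cdot)$ is basic and invariant. The metric itself need not be basic. If $U$ is not mentioned, then $U=M$.
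\end{defn}

\begin{ex}\label{examples}
(a) For an isometric action on a Riemannian foliation, the condition holds for every $\xi$.

(b) If a compact torus acts on $M$, it is enough that $\beta$ be basic, since one can average $g$.

(c) Let $B$ be a closed manifold with any transversely symplectic foliation, and let $P$ be a closed symplectic manifold with a Hamiltonian torus action. A product metric shows that $B\times P$ is Riemannian along every $\xi$. It is Riemannian only if $B$ is. A twisted example appears in Remark \ref{shift}.
\end{ex}

We will use the following result, in which the foliation of the base is arbitrary.

\begin{thm}[Thom isomorphism {\cite[Section 4]{LS20}}]\label{thom}
Let $\pi:N\to Y$ be an oriented $\g$-equivariant foliated vector bundle of even rank $\lambda$, with an invariant basic fibre metric and an invariant basic metric connection. Then $N$ has an equivariant basic Thom form $\tau$, and $\alpha\mapsto\tau\wedge\pi^*\alpha$ induces an isomorphism from $H^{*-\lambda}_\g(Y)$ onto the equivariant basic cohomology of $N$ with vertically compact supports. The restriction $e$ of $\tau$ to $Y$ is a nonzero constant times the Pfaffian of the equivariant curvature.
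\end{thm}

In our applications $Y$ is connected, and $\eta\in\g$ acts trivially on $Y$ and by a skew endomorphism $A_\eta$ on $N$. Then
\begin{equation}\label{euler}
e=e^0+(\text{terms of form degree at least }2),
\end{equation}
where $e^0\in S\g^*$, and $e^0(\eta)\ne0$ exactly when $A_\eta$ is invertible.

\section{Hamiltonian actions near the fixed-leaf set}\label{sec3}

At a zero $x$ of $\bar\xi$ we write $A:Q_x\to Q_x$ for the linear part of $\bar\xi$.

\begin{prop}\label{bott}
Suppose that $\F$ is Riemannian along $\xi$ near the zero set $Z(\xi)$ of $\bar\xi$. Then $Z(\xi)$ is a closed saturated submanifold. At each of its points $A$ is $g$-skew and $T_xZ(\xi)/T_x\F=\ker A$. In particular, $\Phi^\xi$ is a Morse--Bott function.
\end{prop}

\begin{proof}
Identify a local leaf space with a small transversal $S$, so that $TS=Q|_S$. Then $g$ is a Riemannian metric on $S$, and $\bar\xi$ is a vector field preserving both $g(\bar\xi,\cdot)$ and $\omega^n$. Now apply Theorem \ref{zeros}. The Hessian of $\Phi^\xi$ on $Q_x$ is $\omega(A\,\cdot,\cdot)$, whose kernel is $\ker A$.
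\end{proof}

\begin{lem}\label{generic}
If $M$ is closed and $\F$ is Riemannian along every element of $\g$, then generic elements exist.
\end{lem}

\begin{proof}
By induction over a basis of $\g$, it suffices to show that $Z(\xi+t\eta)=Z(\xi)\cap Z(\eta)$ for small $t\neq0$. Otherwise there are $t_j\to0$ and $x_j\in Z(\xi+t_j\eta)\setminus Z(\xi)$ converging to some $x\in Z(\xi)$. On a local leaf space, commutativity gives $D(\bar\xi+t_j\bar\eta)_{x_j}\,\bar\xi(x_j)=0$. So any limit of the unit vectors $\bar\xi(x_j)/|\bar\xi(x_j)|$ lies in $\ker A$. It also lies in $\im A$, because the zero set is a submanifold tangent to $\ker A$. This is impossible, as $A$ is skew.
\end{proof}

For Riemannian foliations, the next result corresponds to the foliated Morse--Bott lemma of \cite{LW24}.

\begin{prop}\label{normal}
Let $\xi$ be generic, put $f=\Phi^\xi$, and suppose that $\F$ is Riemannian along $\xi$ near $X$. Let $Y$ be a compact component of $X$. Give its normal bundle $N$ the foliation defined by the Bott connection and the linearized action $\eta\mapsto A_\eta$. Then the following hold.
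\begin{itemize}
\item[(i)] $N=N^+\oplus N^-$, where $N^\pm$ are invariant foliated subbundles satisfying the hypotheses of Theorem \ref{thom}.
\item[(ii)] An equivariant foliate diffeomorphism, equal to the identity on $Y$, identifies a neighborhood of $Y$ with a disc bundle in $N$ on which
\[
f=f(Y)+|v_+|^2-|v_-|^2.
\]
\end{itemize}
\end{prop}

\begin{proof}
\step{1} We construct an Euler-like vector field. Define a transverse vector field $\bar V$ and a basic endomorphism $E$ of $Q$, both invariant, by
\begin{equation}\label{V}
\iota(\bar V)\omega=\beta,\qquad \omega(E\,\cdot,\cdot)=d\beta .
\end{equation}
At $x\in Y$ we have $Q_x=\ker A\oplus\im A$. The summands are $g$-orthogonal because $A$ is skew, and $\omega$-orthogonal because $A$ is infinitesimally symplectic. The linear part of $\beta$ at $x$ is $g(Av,dv)$, so $d\beta_x=2g(A\,\cdot,\cdot)$. Hence $E_x$ vanishes on $\ker A$ and is an automorphism of $\im A$, and $\bar V$ vanishes at $x$ with linear part $E_x/2$.

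Since $Y$ is compact, there is a $\delta>0$ such that all nonzero eigenvalues of $E$ along $Y$ have modulus greater than $2\delta$. Near $Y$ no eigenvalue has modulus $\delta$. Put $\psi(\zeta)=0$ for $|\zeta|<\delta$ and $\psi(\zeta)=2/\zeta$ for $|\zeta|>\delta$. The holomorphic functional calculus gives a smooth real endomorphism $\psi(E)$ near $Y$, which is invariant and basic. The invariant transverse vector field $\psi(E)\bar V$ vanishes on $Y$, and its linear part is the projection onto $\im A$.

Lift it to a vector field $\mathcal E$ with values in a complement of $T\F$. Then $\mathcal E$ vanishes on $Y$ and its linear part induces the identity of $N=Q|_Y/\ker A$. By the theorem of Bursztyn--Lima--Meinrenken (\cite{BLM19}; see also \cite[Theorem 3.2]{Me20}), a vector field with these two properties is the Euler vector field of some tubular neighborhood of $Y$.

\step{2} In this tubular neighborhood the dilations $m_t$, $0<t\le1$, are foliate and equivariant. A local frame of $T\F$ consists of vector fields tangent to $Y$. Their pullbacks by $m_t$ remain in $T\F$, and converge as $t\to0$ to their linear approximations, which span the Bott foliation. Thus $\F$ equals the Bott foliation. The same argument, applied to a lift of $\bar\eta$ vanishing on $Y$, shows that $\bar\eta$ is represented by the vertical field $v\mapsto A_\eta v$.

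\step{3} Let $\beta_2$ be the coefficient of $t^2$ in the Taylor expansion of $m_t^*\beta$. It is an invariant basic form on $N$, homogeneous of degree two, and on the fibre $N_x\cong\im A$ it equals $g(Av,dv)$. Therefore
\[
\langle v,w\rangle=\tfrac12\,d\beta_2(A^{-1}v,w)
\]
is a positive definite, invariant, basic fibre metric.

The form $d\beta_2$ is nondegenerate on the fibres, so their $d\beta_2$-orthogonal complement is a connection on $N$. This connection is invariant and basic, and it is linear because the dilations preserve it. Parallel transport preserves $d\beta_2$ on the fibres, because $d\beta_2$ is closed. It commutes with $A$, because the connection is $\xi$-invariant. So the connection is metric.

\step{4} We apply the proof of the Morse lemma in \cite{Pa63} to each fibre. Write $f(v)=f(Y)+\langle H(v)v,v\rangle$, where $H(v)=\int_0^1(1-t)D^2f(tv)\,dt$ and $D$ is the fibre derivative. The symmetric operator $H_0=H(0)$ is invertible. For small $v$, define $R(v)=(H_0^{-1}H(v))^{1/2}$ by the binomial series. Then $R(v)^*H_0R(v)=H(v)$. The change of variable $v\mapsto|H_0|^{1/2}R(v)v$ puts $f$ in the required form, with $N^\pm$ the positive and negative subbundles of $H_0$. It is built from invariant basic data, so it is foliate and equivariant.

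Finally, $A$ is skew and invertible on $N$ and commutes with $H_0$. So $A|A|^{-1}$ is a complex structure on $N^\pm$, and these bundles are oriented and of even rank. The connections on $N^\pm$ are obtained from that of Step 3 by orthogonal projection.
\end{proof}

\section{Kirwan injectivity theorem without a transverse metric}\label{sec4}

In this section we make the following assumption.

\begin{flushleft}
(\textbf{A}) There is a generic $\xi\in\g$ such that $\F$ is Riemannian along $\xi$, and such that $f=\Phi^\xi$ is proper and bounded below.
\end{flushleft}

By Proposition \ref{bott}, $f$ is a Morse--Bott function with critical set $X$. The components $X_l$ of $X$ are compact, and each set $M^a=\{f<a\}$ contains finitely many of them. Let $\lambda_l$ be the rank of the negative bundle $N_l^-$ and $e_l$ its equivariant Euler class.

\begin{lem}\label{crossing}
Let $a<b$ be regular values of $f$ with at most one critical value between them. Then there is an $S\g^*$-linear isomorphism
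\[
H_\g(M^b,M^a)\cong\bigoplus_{a<f(X_l)<b}H^{*-\lambda_l}_\g(X_l),
\]
under which restriction to the union of these $X_l$ is the direct sum of the multiplications by $e_l$. There is a corresponding isomorphism for ordinary basic cohomology, and the two are compatible with evaluation at $0\in\g$.
\end{lem}

\begin{proof}
The field $\bar V$ of \eqref{V} is now defined on all of $M$, and $\bar Vf=\omega(\bar\xi,\bar V)=-g(\bar\xi,\bar\xi)$. Let $c$ be the critical value in $(a,b)$, or any point of $(a,b)$ if there is none. Take disjoint tubes as in Proposition \ref{normal} around the components at level $c$. With a cut-off function of $|v|^2$, interpolate between $\bar V$ and the vertical field $(v_+,v_-)\mapsto(-v_+,v_-)$. After lifting, we obtain a vector field $V'$ that equals this vertical field for $|v|<r$ and satisfies $V'f<0$ off $X$. Its flow is foliate and equivariant. It exists for all positive times, since sublevel sets are compact.

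Choose $\epsilon>0$ with $4\epsilon<r^2$ and $[c-\epsilon,c+\epsilon]\subset(a,b)$. Put
\[
D=\{|v_+|^2<\epsilon,\ |v_-|^2<3\epsilon\},\qquad U=M^{c-\epsilon}\cup D\subset M^b.
\]
A trajectory can leave $D$ only where $|v_-|^2=3\epsilon$, and there $f<c-\epsilon$. So $U$ is forward invariant. The compact set $\{f\le b\}\setminus U$ contains no critical point, so the flow carries $M^b$ into $U$ in bounded time. Likewise it carries $M^{c-\epsilon}$ into $M^a$. Lemma \ref{standard} now gives
\[
H_\g(M^b,M^a)\cong H_\g(U,M^{c-\epsilon})\cong H_\g(D,D\cap M^{c-\epsilon})\cong H_\g(D^-,S_\epsilon).
\]
Here $D^-=D\cap N^-$ and $S_t=D^-\cap\{|v_-|^2>t\}$, and the last isomorphism contracts $v_+$ to zero.

For $\epsilon<t<3\epsilon$, a radial homotopy shows that $H_\g(S_\epsilon)\cong H_\g(S_t)$. Radial cut-off functions show that $\Omega_\g(D^-)\to\varinjlim_{t\to3\epsilon}\Omega_\g(S_t)$ is onto, and its kernel consists of the compactly supported forms. Hence $H_\g(D^-,S_\epsilon)$ is the compactly supported cohomology of $D^-$, which is radially diffeomorphic to $N^-$. Theorem \ref{thom} gives the isomorphism. Every step commutes with restriction to the $X_l$, and applies equally, and compatibly, to the complex of all basic forms.
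\end{proof}

\begin{thm}\label{main}
Consider a Hamiltonian transverse action of an abelian Lie algebra $\g$ on a transversely symplectic foliation $(M,\F,\omega)$. Suppose that for some generic $\xi\in\g$ the foliation is Riemannian along $\xi$, and $\Phi^\xi$ is proper and bounded below. Then the fixed-leaf set $X$ is a submanifold, and the following hold.
\begin{itemize}
\item[(i)] The restriction $i^*:H_\g(M,\F)\to H_\g(X,\F)$ is injective.
\item[(ii)] The map $H_\g(M,\F)\to H(M,\F)$ is onto, and $H_\g(M,\F)\cong S\g^*\otimes H(M,\F)$ as graded $S\g^*$-modules.
\item[(iii)] $H^k(M,\F)\cong\prod_lH^{k-\lambda_l}(X_l,\F)$ for every $k$, where the even number $\lambda_l$ is the index of $\Phi^\xi$ along the component $X_l$.
\end{itemize}
\end{thm}

\begin{proof}
Choose regular values $a_0<a_1<\cdots$ tending to infinity, with $a_0<\min f$ and at most one critical value between consecutive terms. Put $U_j=M^{a_j}$. By \eqref{euler}, $e_l$ is not a zero divisor in $H_\g(X_l)=S\g^*\otimes H(X_l,\F)$. Indeed, it multiplies the component of lowest form degree by the polynomial $e_l^0$, and $e_l^0(\xi)\ne0$. So Lemma \ref{crossing} breaks the long exact sequence of $(U_j,U_{j-1})$ into short exact sequences
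\begin{equation}\label{ses}
0\longrightarrow\bigoplus_{X_l\subset U_j\setminus U_{j-1}}H_\g^{*-\lambda_l}(X_l)\longrightarrow H_\g(U_j)\longrightarrow H_\g(U_{j-1})\longrightarrow0,
\end{equation}
whose left-hand term injects into $H_\g(X\cap U_j)$. By induction, $H_\g(U_j)$ injects into $H_\g(X\cap U_j)$. This proves (i) for compact $M$.

In general, consider in each degree the sequence
\[
0\longrightarrow\Omega_\g(M)\longrightarrow\prod_j\Omega_\g(U_j)\xrightarrow{\ (\alpha_j)\mapsto(\alpha_j-\alpha_{j+1})\ }\prod_j\Omega_\g(U_j)\longrightarrow0.
\]
It is exact. To find a preimage of $(\gamma_j)$, multiply $\gamma_k$ by a cut-off function of $f$ to get a global form $\tilde\gamma_k$ that agrees with $\gamma_k$ on $U_{k-1}$, and put $\alpha_j=\gamma_j-\sum_{k\le j}\tilde\gamma_k$. Since the restriction maps in \eqref{ses} are onto, the associated long exact sequence gives $H^k_\g(M)=\varprojlim H^k_\g(U_j)$. This proves (i), and shows that $H_\g(M)\to H_\g(U_j)$ is onto.

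For $X_l\subset U_j\setminus U_{j-1}$, lift the map $1\otimes H^{*-\lambda_l}(X_l,\F)\to H_\g(U_j)$ of \eqref{ses} to a graded linear map $s_l$ into $H_\g(M)$. By induction on $j$, the $s_l$ induce isomorphisms
\[
\bigoplus_{X_l\subset U_j}S\g^*\otimes H^{*-\lambda_l}(X_l,\F)\cong H_\g(U_j),\qquad
\bigoplus_{X_l\subset U_j}H^{*-\lambda_l}(X_l,\F)\cong H(U_j,\F).
\]
The first follows from \eqref{ses}. For the second, the case $j-1$ shows that every class on $U_{j-1}$ extends to $M$, so the non-equivariant analogue of \eqref{ses} is exact as well. Passing to the inverse limit in each degree gives (ii) and (iii).
\end{proof}

With Example \ref{examples}(b) and Lemma \ref{generic}, we obtain the following statement in the setting of \cite{LY19}.

\begin{cor}\label{torus}
Let a compact torus $G$ act in a Hamiltonian fashion on a closed manifold $M$ with a transversely symplectic foliation $\F$. Suppose that $TM/T\F$ has a metric $g$ for which the one-forms $g(\bar\eta,\cdot)$, $\eta\in\g$, are basic. Then conclusions \textup{(i)--(iii)} of Theorem \ref{main} hold.
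\end{cor}

\section{Converses to the injectivity theorem}\label{sec5}

\subsection{A criterion for Kirwan injectivity}

\begin{thm}\label{converse}
Let $M$ be closed and $\xi$ generic, and suppose that $\F$ is Riemannian along $\xi$ on some neighborhood of $X$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $i^*:H_\g(M,\F)\to H_\g(X,\F)$ is injective.
\item[(ii)] The kernel of $i^*$ is a torsion $S\g^*$-module.
\item[(iii)] $M\setminus X$ carries an invariant basic one-form $\theta$ with $\theta(\bar\xi)=1$.
\item[(iv)] $\F$ is Riemannian along $\xi$ on $M$.
\end{itemize}
\end{thm}

\begin{proof}
Let $U$ be a disjoint union of tubes around the components of $X$, as in Proposition \ref{normal}. Let $\chi:M\to[0,1]$ be a function of $|v|^2$ with compact support in $U$, equal to $1$ near a smaller closed tube $K$. The connection splits $Q|_U$ as $\pi^*(TX/T\F)\oplus\pi^*N$. Any metric $g_X$ on $TX/T\F$, together with the fibre metric, therefore defines a metric $g_U$. For \emph{every} $\eta\in\g$, the form $g_U(\bar\eta,\cdot)=\langle A_\eta v,\nabla v\rangle$ is invariant and basic.

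\step{1} Suppose that $\eta$ is generic and that $M\setminus K$ carries an invariant basic form $\theta$ with $\theta(\bar\eta)=1$. We claim that $\F$ is Riemannian along $\eta$. The form
\[
\beta=\chi\,g_U(\bar\eta,\cdot)+(1-\chi)\theta
\]
is invariant and basic, and $\beta(\bar\eta)>0$ off $X$. So on $M\setminus X$ it is dual to $\bar\eta$ for any metric with $\ker\beta\perp\bar\eta$ and $|\bar\eta|^2=\beta(\bar\eta)$. Near $X$ it is dual to $\bar\eta$ for $g_U$. The equation $g(\bar\eta,\cdot)=\beta$ is preserved under convex combinations of metrics, and an ordinary partition of unity proves the claim.

In particular (iii) implies (iv). Conversely, (iv) gives (iii) with $\theta=\beta/\beta(\bar\xi)$. By Theorem \ref{main}, (iv) implies (i), which implies (ii).

\step{2} Let $\tau_l$ be a Thom form of the full normal bundle of $X_l$, rescaled to have support in $K$. Let $\varepsilon_l$ be its restriction to $X_l$, with polynomial part $\varepsilon^0_l$ as in \eqref{euler}. Put $F=\prod_l(\varepsilon_l^0)^{n+1}$, so that $F(\xi)\ne0$. Since $(\varepsilon_l^0-\varepsilon_l)^{n+1}=0$, there are closed equivariant basic forms $b_l$ on $X_l$ with $\varepsilon_lb_l=F$. The closed equivariant form
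\[
\kappa=F-\sum_l\tau_l\wedge\pi^*b_l
\]
pulls back to zero on $X$, and equals $F$ outside $K$.

Assume (ii). Then $R\kappa=d_\g\gamma$ for some $\gamma$ and some nonzero $R\in S\g^*$. Choose $\eta$ with $R(\eta)F(\eta)\ne0$, and let $\gamma_1$ be the one-form part of $\gamma(\eta)$. In form degree zero we find
\[
-\gamma_1(\bar\eta)=R(\eta)F(\eta)\quad\text{on }M\setminus K.
\]
Thus $\bar\eta$ has no zero outside $K$. It has none in $U\setminus X$ either, because $A_\eta$ is invertible. So $\eta$ is generic, and by Step 1 the foliation is Riemannian along $\eta$. Theorem \ref{main} then gives (i). Finally, if (i) holds we may take $R=1$ and $\eta=\xi$, which gives (iv).
\end{proof}

\begin{cor}\label{rigid}
In the situation of Theorem \ref{converse}, suppose that $\F|_X$ is Riemannian. Then $i^*$ is injective if and only if $\F$ has an invariant transverse Riemannian metric.
\end{cor}

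\begin{proof}
Such a metric gives injectivity by Theorem \ref{main}. Conversely, if $i^*$ is injective then (iv) holds, and \eqref{V} defines $\bar V$ on $M$. Let $\phi_s$ be the flow of a lift. Since $\bar V\Phi^\xi<0$ off $X$, every trajectory meets $\{\chi>0\}$. Choose $g_X$ basic, so that $g_U$ is invariant and basic. By compactness, some finite sum $\sum_j\phi_{s_j}^*(\chi g_U)$ is positive definite everywhere, and it is invariant and basic.
\end{proof}

\subsection{Isolated fixed leaves}

Let a compact torus $G$ act on $M$. The action is \emph{clean} \cite{LS19} if there is a subalgebra $\mathfrak n\subset\g$ with $\{\eta\mid\bar\eta(x)=0\}=\g_x+\mathfrak n$ for all $x$, where $\g_x$ is the isotropy algebra. If $M$ is closed there are finitely many $\g_x$, so the non-generic elements lie in finitely many proper subspaces. At $x\in X$ the compact group $G_x$ accounts for the whole linear action on $Q_x$. Hence there are symplectic coordinates $Q_x\cong\CC^n$ in which the quadratic part of $\Phi$ is $\frac12\sum_j|z_j|^2\alpha_j$. The $\alpha_j\in\g^*$ are the \emph{weights} at $x$.

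\begin{thm}\label{isolated}
Consider a clean Hamiltonian action of a compact torus on a transversely symplectic foliation $\F$ of a closed manifold. Suppose that at each point of $X$ the weights satisfy $\alpha_j+\alpha_k\ne0$ for all $j\le k$. Then $i^*$ is injective if and only if $\F$ is Riemannian.
\end{thm}

\begin{proof}
One direction follows from Corollary \ref{torus}. Assume that $i^*$ is injective. The weights are nonzero, so $X$ is a finite union of compact leaves. Choose a generic $\xi$ that separates the points of $\Phi(X)$ and on which no $\alpha_j+\alpha_k$ vanishes. Put $f=\Phi^\xi$.

The closed equivariant form $\prod_{m\in\Phi(X)}(\omega+\Phi-m)$ pulls back to zero on $X$, so it is exact. As above, this gives an invariant basic one-form $\gamma_1$ with $-\gamma_1(\bar\xi)=\prod_m(f-m(\xi))$. The transverse vector field $\omega$-dual to $\gamma_1$ sends $f$ to this product. Multiplying it by a function of $f$, we obtain near each fixed leaf $L$ an invariant transverse vector field $\bar Z$ with
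\[
\bar Zf=2(f-f(L)).
\]

Work on a local leaf space at $x\in L$. The operator $A^2$ has eigenvalues $-\alpha_j(\xi)^2$. By the choice of $\xi$, the Hessian of $f$ is definite on each eigenspace. Reversing its sign on the negative ones gives an inner product $g_x$. Every endomorphism that commutes with $A$ and is skew for the Hessian is $g_x$-skew. This applies to each $A_\eta$. Since $[\bar Z,\bar\xi]=0$ and $A$ is invertible, $\bar Z$ vanishes at $x$, and the same remark applies to $B-1$, where $B$ is the linear part of $\bar Z$.

Thus all eigenvalues of $B$ have real part $1$, and none is a sum of two or more eigenvalues. By Sternberg's linearization theorem \cite{St57}, $\bar Z$ is linear in some smooth chart with values in $Q_x$ and derivative the identity. A smooth germ $h$ that fixes $0$ and commutes with the flow of $B$ is linear, because
\[
h(v)=e^{sB}h(e^{-sB}v)=Dh(0)v+O(e^{-s})\qquad(s\to\infty).
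\]
So the germ of the chart is unique, and the fields $\bar\eta$ are linear in it. The constant metric $g_x$ in this chart is therefore invariant, and its germ is determined by $\bar Z$, $\bar\xi$ and $f$. These germs agree under changes of foliation chart, and so define an invariant transverse metric near the compact leaf $L$. Corollary \ref{rigid} completes the proof.
\end{proof}

\section{Main example: a hard Lefschetz foliation without injectivity}\label{sec6}

\subsection{The construction}

We couple $S^2\times S^2$ to a family of coadjoint orbits of $\mathrm{PSL}_2(\CC)$ that passes through the regular nilpotent orbit.

Let $W$ be the orthonormal frame bundle of a closed connected non-orientable hyperbolic three-manifold; see \cite{AJ80} for such manifolds. Then $W=\hat\Gamma\backslash(\mathrm{PSL}_2(\CC)\rtimes\mathbb Z_2)=\Gamma\backslash\mathrm{PSL}_2(\CC)$, where $\mathbb Z_2$ acts by complex conjugation, $\hat\Gamma$ is a torsion-free cocompact lattice, and $\Gamma$ is its orientation-preserving subgroup. The Maurer--Cartan form $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ descends to $W$, and its entries satisfy
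\[
da=-b\wedge c,\qquad db=-2a\wedge b,\qquad dc=2a\wedge c.
\]
Right translation by the generator of $\mathbb Z_2$ is a free involution $\sigma$ of $W$ that conjugates $a$, $b$ and $c$.

Let $P=S^2\times S^2$, with cylindrical coordinates $(x,\theta_1)$ and $(y,\theta_2)$, where $|x|\le1$ and $|y|\le2$. Give it the form $\omega_P=dx\wedge d\theta_1+dy\wedge d\theta_2$ and the rotation action of $T=S^1\times S^1$. Put $z=x+\sqrt{-1}\,y$, and on $\tilde M=W\times P$ define
\begin{equation}\label{omega}
\omega=\omega_P+d\Rea(b+za).
\end{equation}
Let $p=2a-zc$, and define $\Pi:T\tilde M\to TP$ by $\Pi(v)=v_P+\Rea a(v)\,\partial_{\theta_1}-\Ima a(v)\,\partial_{\theta_2}$. Then
\[
\omega=\Rea(b\wedge p)+\omega_P(\Pi\,\cdot,\Pi\,\cdot).
\]
The map $(b,p,\Pi):T\tilde M\to\CC^2\oplus TP$ is onto at every point. So $\omega$ has constant rank $8$, with null foliation $\F=\{b=p=\Pi=0\}$.

Let $\sigma$ act on $P$ by $(y,\theta_2)\mapsto(-y,-\theta_2)$. The diagonal action on $\tilde M$ is free and preserves $\omega$. We put $M=\tilde M/\sigma$. The circle action generated by $\xi=-\partial_{\theta_1}$ descends to $M$ and has moment map $x$. It is clean with $\mathfrak n=0$, because $T\F\cap TP=0$. Its fixed-leaf set is $X=\{x=\pm1\}$.

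\subsection{The basic cohomology}

\begin{thm}\label{counter}
The transversely symplectic foliation $\F$ of the closed ten-dimensional manifold $M$ has the transverse hard Lefschetz property. Its odd basic Betti numbers vanish, and its even ones are $1,3,5,3,1$. For the clean Hamiltonian circle action above, the restriction
\[
i^*:H_{S^1}(M,\F)\longrightarrow H_{S^1}(X,\F)
\]
is not injective.
\end{thm}

\begin{proof}
We use complex coefficients. We compare $\F$ with the foliation $\F_0=\{b=c=\Pi=0\}$ of $\tilde M$. The latter is generated by the diagonal subalgebra, acting on $W$ by right translations and on $P$ through $T$. Let $\cA$ and $\cB$ be the algebras of $T$-invariant basic forms of $\F$ and $\F_0$ on $\tilde M$. Averaging over $T$ and $\sigma$ gives $H(M,\F)=H(\cA)^\sigma$. Call a form \emph{homogeneous} if it is a polynomial in $a,b,c,\bar a,\bar b,\bar c$ whose coefficients are forms on $P$.

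\step{1} We compute $H(\cB)^\sigma$. A $T$-invariant $\F_0$-basic form, defined over any open set of values of $z$, is invariant under right translation by diagonal matrices. Translation by $d_s=\operatorname{diag}(e^{s/2},e^{-s/2})$ multiplies $a,b,c$ by $1,e^{-s},e^{s}$. So each coefficient of the form, as a function $h$ on $W$, satisfies $h(wd_s)=e^{ks}h(w)$ for some integer $k$. If $k\ne0$, then $h=0$ by compactness. If $k=0$, then $h$ is constant, because $d_s$ acts ergodically on $W$ by Moore's theorem \cite{Mo66}. Thus the form is homogeneous. By invariance under the full diagonal group, $b,c,\bar b,\bar c$ occur in it only through $da$ and $d\bar a$.

Away from the poles, put
\[
q_1=d\theta_1+\Rea a,\qquad q_2=d\theta_2-\Ima a,\qquad q=q_1-\sqrt{-1}\,q_2 .
\]
These forms are $\F_0$-basic. The forms $u_k=dq_k$, $w_1=d(xq_1)$ and $w_2=d(yq_2)$ extend smoothly to elements of $\cB$. Since $da=u_1-\sqrt{-1}\,u_2$ has square zero, $da$ and $d\bar a$ generate the four-dimensional algebra
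\[
\cR=\CC[u_1,u_2]/(u_1^2-u_2^2,\ u_1u_2).
\]
Horizontal forms are generated by $b,c,\bar b,\bar c$ and the components of $\Pi$, so $\cB=\cR\otimes\Pi^*\Omega(P)^T$. Filtering by the degree in $\cR$ gives a spectral sequence that starts from $\cR\otimes H(P)$, and degenerates for reasons of parity. Hence $H(\cB)$ is free over $\cR$ on $1,w_1,w_2,w_1w_2$. Moreover,
\[
w_1^2-u_1^2=d\bigl((x^2-1)q_1u_1\bigr),\qquad w_2^2-4u_2^2=d\bigl((y^2-4)q_2u_2\bigr),
\]
and both primitives lie in $\cB$. The involution fixes $u=u_1$, $w_1$ and $w_2$, and negates $u_2$. Therefore
\[
H(\cB)^\sigma=\CC[u,w_1,w_2]/(u^3,\ w_1^2-u^2,\ w_2^2-4u^2),
\]
with even Betti numbers $1,3,4,3,1$.

Put $\omega_0=w_1+w_2=\omega_P+d\Rea(za)$. In this ring $\omega_0^2=5u^2+2w_1w_2$ and $\omega_0^4=20u^2w_1w_2\ne0$. Multiplication by $\omega_0^2$ sends $u,w_1,w_2$ to the independent classes
\[
2uw_1w_2,\qquad u^2(5w_1+2w_2),\qquad u^2(8w_1+5w_2).
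\]
So $H(\cB)^\sigma$ has the hard Lefschetz property with respect to $\omega_0$.

\step{2} Over $\{z\ne0\}$, let $\Psi$ be right translation of the $W$-coordinate by $\left(\begin{smallmatrix}1&0\\1/z&1\end{smallmatrix}\right)$. It commutes with $T$ and $\sigma$, and $\Psi^*(za)=b+za$. Hence $\Psi^*\omega_0=\omega$. Since $\omega_0=-\Rea(z\,b\wedge c)+\omega_P(\Pi\,\cdot,\Pi\,\cdot)$ has kernel $T\F_0$ there, $\Psi$ carries $\F$ to $\F_0$. It also preserves homogeneity. By Step 1 and continuity, every $T$-invariant $\F$-basic form over an open set of values of $z$ is homogeneous.

\step{3} We compute both cohomologies over a disc $D=\{|z|<\delta\}$ with $\delta<1$. We have $\cB(D)=\Omega(D)\otimes\cR\otimes\Lambda(q,\bar q)$ and $dq=da$. Its cohomology is the exterior algebra on $q\wedge dq$ and $\bar q\wedge d\bar q$. The involution exchanges these two odd classes, so it negates their product. Thus $H(\cB(D))^\sigma$ is one-dimensional in degrees $0$ and $3$, and zero otherwise.

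We claim that $H(\cA(D))=\CC$. By Step 2, a form $\alpha\in\cA(D)$ is a polynomial in $b,dz,p,q$ and their conjugates, with coefficients in $C^\infty(D)$. The flow
\[
h_s(w,z,\theta_1,\theta_2)=(wd_s,e^{-s}z,\theta_1,\theta_2),\qquad s\ge0,
\]
multiplies $b$ and $dz$ by $e^{-s}$ and fixes $p$ and $q$. So it is foliate, and $h_s^*\alpha$ converges exponentially fast, with all derivatives on compact sets, to a basic form $\alpha_\infty\in\Lambda(p,q,\bar p,\bar q)$ with constant coefficients.

Let $Y$ be the section of $T\F\otimes\CC$ with $c(Y)=2$ and $\bar c(Y)=0$. Then $a(Y)=z$ and $\bar a(Y)=0$, and the structure equations give
\[
\cL(Y)p=4b+2\,dz+2zp,\qquad \cL(Y)q=2b,\qquad \cL(Y)\bar p=\cL(Y)\bar q=0.
\]
At points with $z=0$, the equation $\cL(Y)\alpha_\infty=0$ reads
\[
(4b+2\,dz)\wedge\frac{\partial\alpha_\infty}{\partial p}+2b\wedge\frac{\partial\alpha_\infty}{\partial q}=0.
\]
The covectors $b,dz,p,q,\bar p,\bar q$ are independent, so $\alpha_\infty$ involves neither $p$ nor $q$. Using $\bar Y$ in the same way, we see that $\alpha_\infty$ is a constant function. If $V$ generates $h_s$, then $h_s^*\iota(V)\alpha=\iota(V)h_s^*\alpha$ therefore decays exponentially. So $I\alpha=\int_0^\infty h_s^*\iota(V)\alpha\,ds$ lies in $\cA(D)$, and $dI\alpha+Id\alpha=\alpha_\infty-\alpha$. This proves the claim.

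\step{4} Let $\cA_0\subset\cA$ and $\cB_0\subset\cB$ be the ideals of forms that vanish near $\{z=0\}$. They are isomorphic through $\Psi$. Functions of $z$ are basic for both foliations, so the quotients $\cA/\cA_0$ and $\cB/\cB_0$ are the direct limits of $\cA(D)$ and $\cB(D)$ as $\delta\to0$. By Step 3, $H^k(\cA_0)\cong H^k(\cA)$ for $k>0$. We obtain a multiplicative map
\begin{equation}\label{compare}
H^k(M,\F)\cong H^k(\cA_0)^\sigma\cong H^k(\cB_0)^\sigma\longrightarrow H^k(\cB)^\sigma,\qquad k>0.
\end{equation}
Since $H^3(\cB)=0$, the long exact sequence of $\cB_0\subset\cB$ shows that \eqref{compare} is an isomorphism for $k\ne4$, and is onto with one-dimensional kernel for $k=4$. This gives the Betti numbers.

Over $D$, the forms $\omega$ and $\omega_0$ have the basic primitives $\Rea(b+zq)$ and $\Rea(zq)$. If $\chi(|z|)$ is supported in $D$ and equals $1$ near $0$, then
\[
\omega-d\bigl(\chi\Rea(b+zq)\bigr)=\Psi^*\bigl(\omega_0-d(\chi\Rea(zq))\bigr)\in\cA_0 .
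\]
So \eqref{compare} sends $[\omega]$ to $[\omega_0]$. The hard Lefschetz property imposes no condition in the middle degree $4$. It therefore passes from $H(\cB)^\sigma$ to $H(M,\F)$.

\step{5} The set $X$ lies in $\{z\neq0\}$. By Step 2, and Step 1 with $P$ replaced by $\{x=\pm1\}$, each of its two components has basic cohomology $\CC[u,w_2]/(u^3,w_2^2-4u^2)$. This has dimension $6$ and lives in even degrees at most $6$. The basic cohomology of $M$ is also even, so the spectral sequence $S\g^*\otimes H(M,\F)\Rightarrow H_{S^1}(M,\F)$ of the Cartan complex degenerates. Consequently
\[
\dim H^8_{S^1}(M,\F)=13>12=\dim H^8_{S^1}(X,\F),
\]
and $i^*$ is not injective.
\end{proof}

\begin{rem}\label{shift}
Let $g_P$ be a product of round metrics. For the metric $|b|^2+|c|^2+g_P(\Pi\,\cdot,\Pi\,\cdot)$ on the normal bundle of $\F_0$, the dual of $\bar\xi$ is a constant multiple of the basic form $(1-x^2)q_1$. So the foliation of Theorem \ref{counter} is Riemannian along $\xi$ outside the codimension two submanifold $\{z=0\}$, which misses $X$.

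If $z$ is replaced by $z+2$ in \eqref{omega}, this submanifold disappears, $\F$ is diffeomorphic to $\F_0$, and Theorem \ref{main} applies. That foliation is not Riemannian, since a flow along its leaves expands $c$ exponentially.
\end{rem}

\appendix

\section{Zeros of a vector field that preserves its dual one-form}\label{app}

The zeros of a Killing field form a submanifold. We show that this remains true if the Killing equation is assumed only in the direction of the field, provided the field preserves a volume.

\begin{thm}\label{zeros}
Let $(S,g)$ be a Riemannian manifold of dimension $m$. Let $\xi$ be a vector field that preserves the one-form $g(\xi,\cdot)$ and a smooth positive density $\mu$. Let $p$ be a zero of $\xi$, with linear part $A$. Then $A$ is skew, and near $p$ the zero set $Z$ of $\xi$ is a submanifold with $T_pZ=\ker A$.
\end{thm}

\begin{proof}
Put $\rho=|\xi|$. The invariance of $g(\xi,\cdot)$ gives
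\begin{equation}\label{eq-euler}
\nabla_\xi\xi=-\tfrac12\operatorname{grad}\rho^2,\qquad \xi(\rho^2)=0.
\end{equation}
The linear part of the first equation at $p$ is $A^2=-A^*A$. Hence $\operatorname{tr}(A+A^*)^2=0$, and $A$ is skew. Let $k$ be its rank. If $k=m$ the zero is isolated, so assume $k<m$. Scale $\mu$ so that it agrees with the Riemannian density at $p$.

\step{1} We prove a monotonicity formula. Let $s$ be the distance from $p$, and let $R=\operatorname{grad}(s^2/2)$. There is a constant $C$ such that, for small $r$, both $|\operatorname{div}_\mu R-m|$ and $|\nabla R-\mathrm{id}|$ are at most $Cr$ on the ball $B_r(p)$. Fix a smooth non-increasing function $\varphi$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Put
\[
a=\varphi(s/r),\qquad b=\varphi(\rho/\epsilon),\qquad I(r,\epsilon)=\int ab\,d\mu,
\]
and write $\dot a=-r\partial_ra\le0$ and $\dot b=-\epsilon\partial_\epsilon b\le0$. Off $Z$, let $e=\xi/\rho$. Since $\dot b$ vanishes near $Z$, the fields $abR$ and $a\dot b\,g(R,e)e$ are smooth and compactly supported. By \eqref{eq-euler} and $\operatorname{div}_\mu\xi=0$,
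\begin{align*}
\operatorname{div}_\mu(abR)&=ab\operatorname{div}_\mu R+\dot ab+a\dot b\,R(\rho)/\rho,\\
\operatorname{div}_\mu\bigl(a\dot b\,g(R,e)e\bigr)&=\dot a\dot b\,e(s)^2+a\dot b\,g(\nabla_eR,e)-a\dot b\,R(\rho)/\rho .
\end{align*}
Add these and integrate. The last terms cancel, and $\dot a\dot b\ge0$. We obtain
\[
r\partial_rI+(1+Cr)\,\epsilon\partial_\epsilon I\ge(m-Cr)I.
\]
Thus for each $\delta>0$ the function $e^{Cr}r^{-m}I(r,\delta re^{Cr})$ is non-decreasing in $r$. It is therefore at least its limit at $r=0$, which is
\[
J(\delta)=\int_{T_pS}\varphi(|v|)\,\varphi(|Av|/\delta)\,dv .
\]
As $\delta\to0$ we have $\delta^{-k}J(\delta)\to K_1K_2$, where $K_1=\int_{\im A}\varphi(|Ax|)\,dx$ and $K_2=\int_{\ker A}\varphi(|y|)\,dy$. Hence, for each small $r$,
\begin{equation}\label{lower}
\liminf_{\epsilon\to0}\epsilon^{-k}I(r,\epsilon)\ge e^{-(k+1)Cr}\,r^{m-k}K_1K_2 .
\end{equation}

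\step{2} We show that $Z$ has $(m-k)$-dimensional Hausdorff density $1$ at $p$. Take normal coordinates with values in $\im A\oplus\ker A$, and let $\xi^1$ be the $\im A$-component of $\xi$ in them. Replace the first coordinate by $x=A^{-1}\xi^1$ and keep the second coordinate $y$. This change has derivative the identity at $p$. On $B_r(p)$ we have $\rho\ge(1-O(r))|Ax|$. In particular, near $p$ the set $Z$ lies in the submanifold $\Sigma=\{x=0\}$.

Substitute $x=\epsilon x'$ in $I(r,\epsilon)$. The factor $b$ is at most $\varphi((1-O(r))|Ax'|)$, and it tends to $0$ with $\epsilon$ whenever $(0,y)\notin Z$. The reverse Fatou lemma gives
\[
\limsup_{\epsilon\to0}\epsilon^{-k}I(r,\epsilon)\le(1+O(r))\,K_1\int_Za\,dy .
\]
On the other hand, $\int_\Sigma a\,dy=(1+O(r))\,r^{m-k}K_2$. Comparing with \eqref{lower}, we find $\int_{\Sigma\setminus Z}a\,dy=O(r^{m-k+1})$. Since $\varphi=1$ near $0$, the density is $1$. This conclusion does not refer to coordinates, and it holds at every zero where the linear part has rank $k$.

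\step{3} Let $Z_k$ be the set of such zeros near $p$. A zero near $p$ lies in $Z_k$ exactly when $D\xi$ vanishes on $T\Sigma$ there. So $Z_k$ is closed in $\Sigma$. The set $Z\setminus Z_k$ is locally contained in hypersurfaces of $\Sigma$, and so has measure zero in $\Sigma$. By Step 2, $Z_k$ has Lebesgue density $1$ in $\Sigma$ at each of its points.

Suppose that some $y\in\Sigma$ close to $p$ is not in $Z_k$. Let $y'$ be a nearest point of $Z_k$, in the coordinates of $\Sigma$. The open ball of radius $|y-y'|$ about $y$ misses $Z_k$, so the density of $Z_k$ at $y'$ is at most $1/2$. This is a contradiction. Hence $Z=\Sigma$ near $p$.
\end{proof}

\end{document}
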